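\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\nat}{\mathbb N}
\newcommand{\To}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[On embeddings of nonseparable Banach lattices]{On linear and lattice embeddings of nonseparable Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in ZFC, a nonseparable Banach lattice which embeds as a sublattice into every Banach lattice that contains it as a subspace. This solves a problem of A. Avil\'es, G. Mart\'inez-Cervantes, A. Rueda Zoca and P. Tradacete. We also prove that, unlike $C[0,1]$, the space $C([0,1]^\Gamma)$ fails this property when $\Gamma$ is uncountable.
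\end{abstract}

\maketitle

\setlength{\parskip}{3mm}

\section{Introduction}

This paper settles a problem left open by A. Avil\'es, G. Mart\'inez-Cervantes, A. Rueda Zoca and P. Tradacete in \cite{AMRT22} and recalled in \cite[Section 1.2]{OTTT}: if a Banach lattice is lattice-embeddable wherever it is linearly embeddable, must it be separable? The answer is negative. For every uncountable strong limit cardinal $\kappa$ of countable cofinality we exhibit a counterexample $X_\kappa$ of density $\kappa$ (Theorem \ref{main}). So there are counterexamples of arbitrarily large density, and no additional axiom is needed. We also show that the most obvious candidates, the spaces $C([0,1]^\Gamma)$ with $\Gamma$ uncountable, do not work (Theorem \ref{cubes}).

All our spaces are real. A \textit{linear embedding} is a bounded operator which is bounded below, and a \textit{lattice embedding} is a linear embedding which preserves the lattice operations. It will be convenient to give a name to the property under study.

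\begin{defn}
A Banach lattice $X$ has the \textit{linear-to-lattice property} if, for every Banach lattice $Y$, the existence of a linear embedding $X\To Y$ implies the existence of a lattice embedding $X\To Y$.
\end{defn}

The classical example is $c_0$ (see \cite[Chapter 4]{AB}). Improving results of H. P. Lotz and H. P. Rosenthal \cite{LR} and of N. Ghoussoub \cite{Gh}, the authors of \cite{AMRT22} proved that $C[0,1]$ is another one. They also proved that a separable Banach lattice has the linear-to-lattice property exactly when it is lattice-embeddable in $C[0,1]$.

In the nonseparable case only restrictions were known. A Banach lattice $X$ with this property is isomorphic to a sublattice of $C(B_{X^*})$, hence to an AM-space. It is also isomorphic to a sublattice of $FBL[X]$, the free Banach lattice generated by the Banach space $X$ \cite{ART18}. By a theorem of A. Avil\'es, G. Plebanek and J. D. Rodr\'iguez Abell\'an \cite{APR}, it then has no uncountable disjoint family. This excludes $c_0(\Gamma)$ for uncountable $\Gamma$.

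Our starting point is the lattice embedding of $c_0$ into $FBL[c_0]$ found by A. Avil\'es, G. Mart\'inez-Cervantes and J. D. Rodr\'iguez Abell\'an \cite[Section 3]{AMR}, which was extended to $1$-unconditional bases in \cite{GK}. Given an increasing sequence $(N_n)$, they cut the $n$-th coordinate down to the region where it exceeds $N_n$ times the earlier ones and where, for each $m>n$, the $m$-th one is less than $N_m$ times as large. The resulting functions are disjoint and each is dominated by one coordinate, so their sum is just a supremum, which can be estimated.

We apply this idea with whole spaces of continuous functions in place of single vectors. The norm of $X_\kappa$ is the supremum of countably many weighted uniform seminorms. We reproduce each of them inside a principal ideal of $Y$, we make the generators of these ideals disjoint, and we estimate the resulting supremum by one square function. The new difficulty is that each ideal has to carry uncountably many coordinates, and a single generator must serve for all of them. We overcome it by combining a random averaging with the Erd\H{o}s--Rado theorem. The use of partition calculus in Banach spaces of large density goes back to J. Ketonen \cite{Ke}, and weighted norms of a similar kind appear in the work of Y. Benyamini \cite{Be} on nonseparable AM-spaces.

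The smallest of our examples has density $\beth_\omega$. We do not know whether there is one of density $\omega_1$.

\section{Lattice-embeddability of $X_\kappa$}

In this section we define $X_\kappa$ and prove that it has the linear-to-lattice property. If $\varphi$ is a positive functional on a Banach lattice $Y$, we write $\norm{y}_\varphi=\varphi(|y|)$. For $0\neq w\in Y^+$, Kakutani's theorem identifies the ideal generated by $w$ with a space $C(L)$, in such a way that $w$ becomes the constant function $1$. Then $\varphi$ becomes a measure on $L$ of total mass $\varphi(w)$.

We need two forms of Grothendieck's theorem. The first one is due to J. L. Krivine \cite[Theorem 1.f.14]{LT}. The second one follows from \cite[Theorems 3.5 and 2.12]{DJT}, because the completion of $Y$ under $\norm{\cdot}_\varphi$ is an $L_1$-space.

\begin{prop}\label{groth}
Let $X$ and $Y$ be Banach lattices and let $K_G$ be Grothendieck's constant.
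\begin{enumerate}
\item For every operator $T:X\To Y$ and all $x_1,\dots,x_n\in X$,
$$\Big\|\Big(\sum_i|Tx_i|^2\Big)^{1/2}\Big\|\leq K_G\norm{T}\,\Big\|\Big(\sum_i|x_i|^2\Big)^{1/2}\Big\|.$$
\item For every operator $S:C[0,1]\To Y$ and every positive $\varphi\in Y^*$ there is a finite measure $\mu$ on $[0,1]$ such that $\norm{Sh}_\varphi\leq\norm{h}_{L_2(\mu)}$ for all $h\in C[0,1]$.
\end{enumerate}
\end{prop}

Let $\mathcal G$ be the countable set of continuous piecewise linear functions $[0,1]\To[0,1]$ whose graphs have rational vertices. For $t\in(0,1)$ and $q\in\nat=\set{1,2,\dots}$ fix $h_{t,q}\in\mathcal G$ with $h_{t,q}(t)=1$ and with support in $(t-1/q,t+1/q)$. Part (2) and the dominated convergence theorem show that $(Sh_{t,q})_{q\in\nat}$ is always a Cauchy sequence for $\norm{\cdot}_\varphi$.

Fix an uncountable strong limit cardinal $\kappa$ of countable cofinality, for instance $\kappa=\beth_\omega$. Put $\beth_0(\theta)=\theta$ and $\beth_{N+1}(\theta)=2^{\beth_N(\theta)}$. We can choose cardinals $\kappa_0<\kappa_1<\cdots$ with supremum $\kappa$ such that
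$$\kappa_0\geq 2^{\mathfrak c}\qquad\text{and}\qquad \kappa_n\geq\big(\beth_{4^n}(\kappa_{n-1}^+)\big)^+\quad\text{for every }n\in\nat.$$
Let $Q=[0,1]\times[0,1]^\kappa$, and for $m\in\nat$ consider the compact set
$$K_m=\set{(t,x)\in Q:\ \supp x\subset\kappa_m,\ |\supp x|\leq 4^m},$$
where $\supp x=\set{\alpha:x_\alpha\neq0}$. The union of these sets is dense in $Q$. We define $X_\kappa$ as the completion of $C(Q)$ under the lattice norm
$$\norm{f}=\sup_{m\in\nat}\ 2^{-m}\max_{K_m}|f|.$$

We regard the elements of $C[0,1]$ as functions of the first coordinate of $Q$, and we put $p_\alpha(t,x)=x_\alpha$ for $\alpha<\kappa$. The continuous functions that depend on finitely many coordinates form a dense sublattice of $X_\kappa$. Moreover, $\norm{p_\alpha-p_\beta}\geq2^{-m}$ whenever $\alpha<\beta<\kappa_m$. Hence $X_\kappa$ has density $\kappa$.

For the rest of the section we fix $\eps=1/240$, a Banach lattice $Y$, and an operator $T:X_\kappa\To Y$ with $\norm{Tf}\geq\norm{f}$ for all $f$. For a finite set $F\subset\kappa$ let $P_F=\sum_{\alpha\in F}p_\alpha^2$. Since $P_F\leq 4^m$ on $K_m$, we have $\|P_F^{1/2}\|\leq1$. So, if $f_1,\dots,f_n\in C(Q)$ satisfy $\sum_if_i^2\leq c^2P_F$ for some $c>0$, and $\varphi\in B_{Y^*}$ is positive, then
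\begin{equation}\label{square}
\Big(\sum_i\norm{Tf_i}_\varphi^2\Big)^{1/2}\leq\Big\|\Big(\sum_i|Tf_i|^2\Big)^{1/2}\Big\|\leq cK_G\norm{T}.
\end{equation}
The first inequality holds because $\sum_ic_i|Tf_i|\leq(\sum_i|Tf_i|^2)^{1/2}$ when $\sum_ic_i^2\leq1$.

The growth of the cardinals $\kappa_n$ is used through the next lemma. We identify the set $[\lambda]^N$ of $N$-element subsets of $\lambda$ with the set of increasing $N$-tuples.

\begin{lem}\label{partition}
Let $n\in\nat$ and $N=4^n$. Let $c$ be a colouring of $[\kappa_n]^N$ with at most $\kappa_{n-1}$ colours, and for $\bar\beta\in[\kappa_n]^N$ let $Z(\bar\beta)\subset\kappa_n$ have cardinality at most $\kappa_{n-1}$. Then there are subsets $\Lambda_1<\dots<\Lambda_N$ of $\kappa_n$, each of cardinality $\kappa_{n-1}$, such that $c$ is constant on $\prod_i\Lambda_i$ and
$$Z(\bar\beta)\cap\bigcup_i\Lambda_i\subset\set{\beta_1,\dots,\beta_N}\quad\text{for every }\bar\beta\in\prod_i\Lambda_i.$$
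\end{lem}

\begin{proof}
Colour each tuple $\beta_1<\dots<\beta_{N+1}$ by $c(\beta_1,\dots,\beta_N)$ together with the set of positions $i$ for which $\beta_i\in Z((\beta_j)_{j\neq i})$. The Erd\H{o}s--Rado theorem \cite{ER} says that, for infinite $\theta$, any colouring of $[\beth_N(\theta)^+]^{N+1}$ with $\theta$ colours has a homogeneous set of cardinality $\theta^+$. With $\theta=\kappa_{n-1}^+$ we obtain a homogeneous set $H\subset\kappa_n$ of order type $\kappa_{n-1}^{++}$. As $H$ has no maximum, $c$ is constant on $[H]^N$.

The common set of positions is empty. Indeed, given $i$, we can fix the other $N$ entries in $H$ so that at least $\kappa_{n-1}^+$ choices remain for $\beta_i$, and not all of them belong to $Z((\beta_j)_{j\neq i})$. Thus any subsets $\Lambda_1<\dots<\Lambda_N$ of $H$ of cardinality $\kappa_{n-1}$ are as required.
\end{proof}

We now come to the central step. It provides a vector $T(gr)$ and $k$ long rows of vectors in $Y$. However we select one vector from each row, some positive functional sees the selected vectors as almost equal to $T(gr)$, and sees all the others as zero.

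\begin{lem}\label{rows}
Let $j\in\nat$, $k=4^j$, and let $I\subset(0,1)$ be a nonempty open interval. There exist an uncountable set $D\subset I$, a function $g\in\mathcal G$ supported in $I$, functions $r,a_{l,\alpha}\in C(Q)$ $(1\leq l\leq k$, $\alpha<\kappa_j)$, and positive functionals $\varphi_{t,\bar\alpha}\in B_{Y^*}$ $(t\in D$, $\bar\alpha=(\alpha_1,\dots,\alpha_k)\in\kappa_j^k)$ with the following properties, where $\varphi$ stands for any $\varphi_{t,\bar\alpha}$:
\begin{enumerate}
\item For every finite $F\subset\kappa_j$ there is a finite $F'\subset\kappa$ such that
$$r^2+\frac1k\sum_{l=1}^k\sum_{\alpha\in F}a_{l,\alpha}^2\leq2P_{F'}.$$
\item $\norm{T(gr)}_\varphi\geq1$.
\item $\lim_q\norm{T(gr)-T(h_{t,q}r)}_\varphi<\eps$.
\item $\sum_{l=1}^k\norm{T(ga_{l,\alpha_l})-T(gr)}_\varphi<\eps$.
\item $\norm{T(ga_{l,\alpha})}_\varphi=0$ whenever $\alpha\neq\alpha_l$.
\end{enumerate}
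\end{lem}

\begin{proof}
Take $n>j$ so large that $N=4^n$ satisfies $(2k)^{3/2}N^{-1/2}K_G\norm{T}<\eps$. Note that $2k$ divides $N$.

Fix for the moment $t\in I$ and $\bar\beta\in[\kappa_n]^N$. The point $(t,1_{\bar\beta})$, where $1_{\bar\beta}$ is the indicator function of $\set{\beta_1,\dots,\beta_N}$, lies in $K_n$. Therefore $|f(t,1_{\bar\beta})|\leq\sqrt N\norm{Tf}$ for $f\in C(Q)$. By the Hahn--Banach theorem there is $y^*\in B_{Y^*}$ with $y^*(Tf)=f(t,1_{\bar\beta})/\sqrt N$. Its modulus $\varphi=\varphi^{t,\bar\beta}$ satisfies
\begin{equation}\label{norming}
\norm{Tf}_\varphi\geq|f(t,1_{\bar\beta})|/\sqrt N\quad\text{for every }f\in C(Q).
\end{equation}
The sequences $(T(h_{t,q}p_{\beta_i}))_q$ are Cauchy for $\norm{\cdot}_\varphi$. So, for large $q_0$, the function $g=h_{t,q_0}$ is supported in $I$ and
\begin{equation}\label{local}
g(t)=1,\qquad\sum_{i=1}^N\lim_q\norm{T(gp_{\beta_i})-T(h_{t,q}p_{\beta_i})}_\varphi<\eps.
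\end{equation}
Put $y_i=T(gp_{\beta_i})$.

\textbf{Claim.} There is a partition of $\set{1,\dots,N}$ into sets $B_1,\dots,B_{2k}$ of size $N/(2k)$ such that
\begin{equation}\label{blocks}
\sum_{l=1}^{2k}\norm{b_l-b}_\varphi<\eps,\quad\text{where}\quad b_l=\frac{2k}{\sqrt N}\sum_{i\in B_l}y_i,\quad b=\frac1{\sqrt N}\sum_{i=1}^Ny_i.
\end{equation}

\textit{Proof of the Claim.} Divide $\set{1,\dots,N}$ into groups of $2k$ elements. Label each group by $1,\dots,2k$ using a uniformly random bijection, independently for different groups, and let $B_l$ be the set of indices with label $l$. If the $y_i$ were real numbers, $b_l$ would be a sum of independent variables, with mean $b$ and variance at most $\frac{4k^2}{N}\cdot\frac1{2k}\sum_iy_i^2$. This gives
$$\mathbb E|b_l-b|\leq\sqrt{2k/N}\,\Big(\sum_i|y_i|^2\Big)^{1/2}$$
for real numbers, and hence also in $Y$, by the functional calculus \cite[Theorem 1.d.1]{LT}. Applying $\varphi$ and \eqref{square}, we see that the expectation of the sum in \eqref{blocks} is at most $(2k)^{3/2}N^{-1/2}K_G\norm{T}<\eps$. The Claim follows.

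We have attached to each $(t,\bar\beta)$ a pair $(g,(B_l)_l)$, which ranges over a countable set. Colour $\bar\beta$ by the function on $I$ that sends $t$ to this pair. There are at most $2^{\mathfrak c}$ colours. Define also
$$Z(\bar\beta)=\set{\gamma<\kappa_n:\ \norm{T(hp_\gamma)}_{\varphi^{t,\bar\beta}}\neq0\text{ for some }t\in I\text{ and }h\in\mathcal G}.$$
By \eqref{square}, each pair $(t,h)$ contributes only countably many ordinals, so $|Z(\bar\beta)|\leq\mathfrak c$. Let $\Lambda_1,\dots,\Lambda_N$ be given by Lemma \ref{partition}. The common colour is constant on some uncountable set $D\subset I$. Thus a single function $g$ and a single partition $(B_l)_l$ satisfy \eqref{local} and \eqref{blocks} for all $t\in D$ and all $\bar\beta\in\prod_i\Lambda_i$.

Choose injections $\gamma_i:\kappa_j\To\Lambda_i$ and set
$$a_{l,\alpha}=\frac{2k}{\sqrt N}\sum_{i\in B_l}p_{\gamma_i(\alpha)}\quad(l\leq2k,\ \alpha<\kappa_j),\qquad r=\frac1k\sum_{l=k+1}^{2k}a_{l,0}.$$
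Given $\bar\alpha\in\kappa_j^k$, put $\alpha_l=0$ for $k<l\leq2k$, let $\beta_i=\gamma_i(\alpha_l)$ for $i\in B_l$, and define $\varphi_{t,\bar\alpha}=\varphi^{t,\bar\beta}$.

The Cauchy--Schwarz inequality gives $a_{l,\alpha}^2\leq2k\sum_{i\in B_l}p_{\gamma_i(\alpha)}^2$ and $r^2\leq\frac1k\sum_{l>k}a_{l,0}^2$. Since the ordinals $\gamma_i(\alpha)$ are all different, (1) follows. The function $r$ is $2/\sqrt N$ times a sum of $N/2$ of the functions $p_{\beta_i}$. Hence $(gr)(t,1_{\bar\beta})=\sqrt N$, and (2) follows from \eqref{norming}. The same description of $r$, together with \eqref{local}, gives (3).

In the notation of \eqref{blocks} we have $T(ga_{l,\alpha_l})=b_l$ and $T(gr)=\frac1k\sum_{l>k}b_l$. So the sum in (4) is at most
$$\sum_{l\leq k}\norm{b_l-b}_\varphi+k\norm{b-T(gr)}_\varphi\leq\sum_{l\leq2k}\norm{b_l-b}_\varphi<\eps.$$
Finally, if $\alpha\neq\alpha_l$ and $i\in B_l$, then $\gamma_i(\alpha)$ is an element of $\Lambda_i$ which is not an entry of $\bar\beta$. It is therefore outside $Z(\bar\beta)$, which proves (5).
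\end{proof}

The vectors $|T(gr)|$ obtained for different values of $j$ have to be made disjoint. The first case in the following proof is the construction of \cite[Section 3]{AMR}, written with a subtraction in place of a product of cut-off functions (compare the classical \cite[Lemma 4.35]{AB}). The second case covers the situation in which that construction would remove too much.

\begin{lem}\label{disjoint}
Let $(v_j)$ be a weakly null sequence of positive elements of a Banach lattice $Y_0$, and let $\psi_j\in B_{Y_0^*}$ be positive functionals with $\psi_j(v_j)\geq1$. Then there are indices $1<j_1<j_2<\cdots$ and pairwise disjoint elements $w_m\in Y_0$ such that $0\leq w_m\leq v_{j_m}$ and $\psi_{j_m}(w_m)>1/8$.
\end{lem}

\begin{proof}
Suppose first that for every $u\in Y_0^+$ there are infinitely many $j$ with $\psi_j(v_j\wedge u)<1/4$. Let $N_m=2^{m+2}\sup_j\norm{v_j}$. Choose the indices recursively so that $\psi_{j_m}(v_{j_m}\wedge N_m\sum_{i<m}v_{j_i})<1/4$, and put
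$$w_m=\Big(v_{j_m}-N_m\sum_{i<m}v_{j_i}-\sum_{i>m}\frac{v_{j_i}}{N_i}\Big)^+.$$
Then $\psi_{j_m}(w_m)>1-1/4-1/4$. For $m<n$ we have $w_m\leq N_n^{-1}(N_nv_{j_m}-v_{j_n})^+$ and $w_n\leq(N_nv_{j_m}-v_{j_n})^-$, so $w_m\wedge w_n=0$.

Otherwise there is $u\in Y_0^+$ with $\psi_j(v_j\wedge u)\geq1/4$ for all large $j$. Let $\theta=1/(16\norm u)$ and let $\psi$ be a weak$^*$ cluster point of $(\psi_j)$. Since $\psi(v_j)\to0$, we can choose the indices recursively so that
$$\psi_{j_m}(v_{j_m}\wedge u)\geq\frac14,\qquad\psi(v_{j_m})<\frac{\theta}{2^{m+4}},\qquad\sum_{i<m}\psi_{j_m}(v_{j_i})<\frac\theta{16}.$$
This time we put
$$w_m=\Big((v_{j_m}\wedge u)-\theta u-\frac1\theta\sum_{i<m}v_{j_i}\Big)^+.$$
Then $\psi_{j_m}(w_m)>1/4-1/16-1/16$. For $m<n$ we have $w_m\leq(v_{j_m}-\theta u)^+$ and $w_n\leq\theta^{-1}(v_{j_m}-\theta u)^-$, so again $w_m\wedge w_n=0$.
\end{proof}

Lemma \ref{rows} will allow us to prescribe the support of a point of $K_m$. To prescribe the values of its coordinates we use a tree argument, in the spirit of those of \cite{LR} and \cite{AMRT22}.

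\begin{lem}\label{values}
Let $Y_0$ be a Banach lattice, $S:C[0,1]\To Y_0$ an operator, $0\neq w\in Y_0^+$, and $D\subset(0,1)$ an uncountable set. Suppose that for each $t\in D$ we have a positive functional $\psi_t\in B_{Y_0^*}$ with
$$\lim_q\psi_t\big((w-|Sh_{t,q}|)^+\big)<\eps.$$
Then there is $z\in Y_0$, $0\leq z\leq w$, such that for every $s\in[0,1]$ and every $\delta>0$ some $t\in D$ satisfies
$$\psi_t\big(w\wedge\delta^{-1}|z-sw|\big)<13\eps.$$
\end{lem}

\begin{proof}
Identify the ideal generated by $w$ with $C(L)$, and put $e(h)=|Sh|\wedge w\in C(L)$ for $h\in\mathcal G$. For $t\in D$, the sequence $(e(h_{t,q}))_q$ converges in $L_1(\psi_t)$ to a function $e_t$ with $0\leq e_t\leq1$ and $\int(1-e_t)\,d\psi_t<\eps$.

We first show that, given an uncountable $D'\subset D$ and $\eta>0$, there are $h\in\mathcal G$ and uncountable sets $D'_0,D'_1\subset D'$ such that
\begin{equation}\label{split}
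\int e(h)\,d\psi_t<\eta\ \text{ for }t\in D_0',\qquad\int|e(h)-e_t|\,d\psi_t<\eta\ \text{ for }t\in D_1'.
\end{equation}
Since $D'$ has infinitely many condensation points, there is a sequence of disjoint open intervals $O_i$ with $O_i\cap D'$ uncountable. For each $t\in O_i\cap D'$, the second inequality holds for some function $h_{t,q}$ supported in $O_i$. As $\mathcal G$ is countable, one function $h_i\in\mathcal G$ supported in $O_i$ satisfies it for uncountably many $t\in D'$. Now $h_i\to0$ pointwise, so $\norm{Sh_i}_{\psi_t}\to0$ for each $t$, by Proposition \ref{groth}. Hence some $h_i$ also satisfies the first inequality for uncountably many $t\in D'$.

Starting from $D_\emptyset=D$, we define sets $D_\sigma$ for all finite sequences $\sigma$ of zeros and ones. Given $D_\sigma$, apply \eqref{split} to it with $\eta=2^{-|\sigma|-1}\eps$, and call the resulting objects $h_\sigma$, $D_{\sigma0}$ and $D_{\sigma1}$. Let $d_\sigma=(3e(h_\sigma)-1)^+\wedge1$ and
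$$\rho_\emptyset=1,\qquad\rho_{\sigma1}=\rho_\sigma\wedge d_\sigma,\qquad\rho_{\sigma0}=\rho_\sigma-\rho_{\sigma1}.$$
For every $n$, the functions $\rho_\sigma$ with $|\sigma|=n$ form a partition of unity on $L$. Thus
$$z=\sum_{n=0}^\infty2^{-n-1}\sum_{|\sigma|=n}\rho_{\sigma1}$$
belongs to $C(L)$ and $0\leq z\leq1$.

Given $s$ and $\delta$, take $n$ with $2^{-n}\norm w<\delta\eps$. Let $\sigma=(\sigma_1,\dots,\sigma_n)$ consist of the first $n$ digits of a binary expansion $s=\sum_i2^{-i}\sigma_i$, and pick $t\in D_\sigma$. Remove from $L$ the set where $e_t<5/6$ and, for $0\leq i<n$, the set where $|e(h_{\sigma|i})-\sigma_{i+1}e_t|>1/6$. By Markov's inequality and \eqref{split}, the removed part has $\psi_t$-measure at most $12\eps$.

At the remaining points $d_{\sigma|i}=\sigma_{i+1}$ for all $i<n$. There $\rho_{\sigma|i}=1$ for all $i\leq n$, and consequently $|z-s|\leq2^{-n}$. It follows that
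$$\int\big(1\wedge\delta^{-1}|z-s|\big)\,d\psi_t\leq12\eps+2^{-n}\delta^{-1}\norm w<13\eps.\qedhere$$
\end{proof}

\begin{thm}\label{main}
The nonseparable Banach lattice $X_\kappa$ has the linear-to-lattice property. More precisely, if $Y$ is a Banach lattice and $T:X_\kappa\To Y$ is an operator with $\norm{Tf}\geq\norm f$ for all $f$, then there is a lattice homomorphism $J:X_\kappa\To Y$ such that
$$\frac1{16}\norm f\leq\norm{Jf}\leq12K_G\norm T\norm f\quad\text{for every }f\in X_\kappa.$$
\end{thm}

\begin{proof}
\textit{Step 1: disjoint principal ideals.} Take pairwise disjoint open intervals $I_j\subset(0,1)$ and apply Lemma \ref{rows} to each pair $(j,I_j)$. Denote the resulting objects by $D_j$, $g_j$, $r_j$, $a_{j,l,\alpha}$ and $\varphi_{j,t,\bar\alpha}$. Let $Y_0$ be the closed sublattice of $Y$ generated by the vectors $T(hr_j)$, with $h\in C[0,1]$ and $j\in\nat$. It is separable, so $|Y_0^*|\leq\mathfrak c$.

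For fixed $j$, the colouring $\bar\alpha\mapsto(\varphi_{j,t,\bar\alpha}|_{Y_0})_{t\in D_j}$ has at most $2^{\mathfrak c}$ colours. By Lemma \ref{partition} it is constant on a product of $4^j$ sets of cardinality $\kappa_{j-1}$. We keep in the $l$-th row only the indices of the $l$-th set, and relabel them. Then properties (1)--(5) of Lemma \ref{rows} hold with $\kappa_{j-1}$ in place of $\kappa_j$, and
$$\psi_{j,t}=\varphi_{j,t,\bar\alpha}|_{Y_0}$$
does not depend on $\bar\alpha$.

Let $v_j=|T(g_jr_j)|\in Y_0$. The functions $g_j$ have disjoint supports, so (1) and \eqref{square} give $\sum_j\varphi(v_j)^2<\infty$ for every positive $\varphi\in Y^*$. Thus $(v_j)$ is weakly null. By compactness, for each $j$ there is $\psi_j\in B_{Y_0^*}$ such that every weak$^*$ neighborhood of $\psi_j$ contains $\psi_{j,t}$ for uncountably many $t\in D_j$. This functional is positive, and $\psi_j(v_j)\geq1$ by (2). Lemma \ref{disjoint} provides indices $j_m>m$ and disjoint elements $w_m\in Y_0$, with $0\leq w_m\leq v_{j_m}$, such that
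$$D_m'=\set{t\in D_{j_m}:\ \psi_{j_m,t}(w_m)>1/8}$$
is uncountable.

By (3), we can apply Lemma \ref{values} to the operator $h\mapsto T(hr_{j_m})$, the vector $w_m$, and the functionals $\psi_{j_m,t}$ with $t\in D_m'$. Let $z_m\in Y_0$ be the element that it gives.

\textit{Step 2: definition of $J$.} Fix $m$ and write $j=j_m$. We need exactly $4^m$ rows, so we divide $\set{1,\dots,4^j}$ into $4^m$ groups of equal size. For $l\leq4^m$ and $\alpha<\kappa_m$, let $f_{m,l,\alpha}$ be the average of the functions $g_ja_{j,l',\alpha}$ over all $l'$ in the $l$-th group. Put also $f_m=g_jr_j$. By (1) and convexity, for every finite $F\subset\kappa_m$ there is a finite $F'\subset\kappa$ with
\begin{equation}\label{majorant}
f_m^2+4^{-m}\sum_{l\leq4^m}\sum_{\alpha\in F}f_{m,l,\alpha}^2\leq2g_{j}^2P_{F'}.
\end{equation}
Given $t\in D_m'$ and $\alpha_1,\dots,\alpha_{4^m}<\kappa_m$, consider the tuple $\bar\alpha$ which equals $\alpha_l$ on the $l$-th group. By (4) and (5), the functional $\varphi=\varphi_{j,t,\bar\alpha}$ satisfies
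\begin{equation}\label{select}
\begin{gathered}
\varphi|_{Y_0}=\psi_{j,t},\qquad\sum_{l\leq4^m}\norm{Tf_{m,l,\alpha_l}-Tf_m}_\varphi<\eps,\\
\norm{Tf_{m,l,\alpha}}_\varphi=0\quad\text{for }\alpha\neq\alpha_l.
\end{gathered}
\end{equation}

Identify the ideal generated by $w_m$ in $Y$ with $C(L_m)$. It contains $z_m$ and the functions
$$e_{m,l,\alpha}=|Tf_{m,l,\alpha}|\wedge w_m,\qquad d_{m,l,\alpha}=(4e_{m,l,\alpha}-1)^+\wedge1,$$
all of which take values in $[0,1]$. Fix a continuous surjection $\pi=(\pi_0,\dots,\pi_{4^m})$ from $[0,1]$ onto $[0,1]^{1+4^m}$. Define $\Phi_m:L_m\To Q$ by $\Phi_m(\omega)=(\pi_0(z_m(\omega)),x)$, where
$$x_\alpha=\max_{l\leq4^m}\ \pi_l(z_m(\omega))\,d_{m,l,\alpha}(\omega)\ \text{ if }\alpha<\kappa_m,\qquad x_\alpha=0\ \text{ otherwise}.$$
This map is continuous, so $J_mf=f\circ\Phi_m$ defines a lattice homomorphism from $C(Q)$ to $C(L_m)\subset Y$, with $|J_mf|\leq\norm f_\infty w_m$. The sequence $(w_m)$ is bounded and disjoint. Therefore
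$$Jf=\sum_{m=1}^\infty2^{-m}J_mf$$
defines a lattice homomorphism from $C(Q)$ to $Y$.

It suffices to prove the two estimates when $f$ depends only on the first coordinate and on the coordinates in a finite set $F\subset\kappa$, since such functions form a dense sublattice of $X_\kappa$. Below, $\alpha$ ranges over $F\cap\kappa_m$ and $l$ over $1,\dots,4^m$.

\textit{Step 3: the upper estimate.} Fix $\omega\in L_m$. Replacing by zero the coordinates of $\Phi_m(\omega)$ in $\kappa\setminus F$ does not change the value of $f$. The new point has support in $\kappa_m$, of size
$$\nu\leq\big|\set{(l,\alpha):e_{m,l,\alpha}(\omega)>1/4}\big|\leq16\sum_{l,\alpha}e_{m,l,\alpha}(\omega)^2.$$
It belongs to $K_n$, where $n$ is the least integer with $n\geq m$ and $4^n\geq\nu$. Hence $|J_mf(\omega)|\leq2^n\norm f$, and $4^n\leq\max\set{4^m,4\nu}$. We deduce that
\begin{align*}
2^{-m}|J_mf|&\leq8\norm f\Big(w_m^2+4^{-m}\sum_{l,\alpha}e_{m,l,\alpha}^2\Big)^{1/2}\\
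&\leq8\norm f\Big(|Tf_m|^2+4^{-m}\sum_{l,\alpha}|Tf_{m,l,\alpha}|^2\Big)^{1/2}.
\end{align*}
By disjointness, for every $M\in\nat$,
\begin{align*}
\Big|\sum_{m\leq M}2^{-m}J_mf\Big|&=\bigvee_{m\leq M}2^{-m}|J_mf|\\
&\leq8\norm f\Big(\sum_{m\leq M}\Big(|Tf_m|^2+4^{-m}\sum_{l,\alpha}|Tf_{m,l,\alpha}|^2\Big)\Big)^{1/2}.
\end{align*}
Since $\sum_mg_{j_m}^2\leq1$, inequalities \eqref{majorant} and \eqref{square} bound the norm of the last expression by $8\sqrt2K_G\norm T\norm f$. Letting $M\to\infty$ gives the upper estimate.

\textit{Step 4: the lower estimate.} Fix $m$, a point $(t_0,x)\in K_m$, and $\eta>0$. Choose distinct $\alpha_1,\dots,\alpha_{4^m}<\kappa_m$ which include all the elements of $\supp x$. The continuous path
$$\xi(s)=\Big(\pi_0(s),\ \sum_l\pi_l(s)1_{\{\alpha_l\}}\Big)\in Q$$
passes through $(t_0,x)$ at some time $s_0\in[0,1]$. Take $\delta>0$ such that $|f(\xi(s))|\geq|f(t_0,x)|-\eta$ for $|s-s_0|<\delta$. By the choice of $z_m$, there is $t\in D_m'$ with
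$$\psi_{j_m,t}\big(w_m\wedge\delta^{-1}|z_m-s_0w_m|\big)<13\eps.$$

Let $\varphi$ be the functional in \eqref{select} for this $t$ and these $\alpha_l$. As a measure on $L_m$ it has total mass greater than $1/8$. We discard the following sets:
\begin{itemize}
\item[a)] The set where $|z_m-s_0|\geq\delta$. Its measure is less than $13\eps$, because $\varphi$ agrees with $\psi_{j_m,t}$ on $Y_0$.
\item[b)] The sets where $e_{m,l,\alpha_l}<1/2$, for $l\leq4^m$. As $w_m\leq|Tf_m|$, we have $w_m-e_{m,l,\alpha_l}\leq|Tf_m-Tf_{m,l,\alpha_l}|$. So their total measure is less than $2\eps$.
\item[c)] The finitely many sets where $e_{m,l,\alpha}>0$, for $\alpha\in F\cap\kappa_m$ and $\alpha\neq\alpha_l$. They are null.
\end{itemize}
What remains has measure at least $1/8-15\eps=1/16$. At each remaining point $\omega$, the points $\Phi_m(\omega)$ and $\xi(z_m(\omega))$ agree in the first coordinate and on $F$. Hence $|J_mf(\omega)|\geq|f(t_0,x)|-\eta$ there, and
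$$\norm{Jf}\geq2^{-m}\varphi(|J_mf|)\geq\frac{2^{-m}}{16}\big(|f(t_0,x)|-\eta\big).$$
Since $m$, $(t_0,x)$ and $\eta$ were arbitrary, $\norm{Jf}\geq\norm f/16$.
\end{proof}

\section{Non-embeddability of $C([0,1]^{\omega_1})$ as a Banach lattice}

We now turn to the spaces $C([0,1]^\Gamma)$. Given an uncountable set $\Gamma$, we build a Banach lattice $Y_\Gamma$ that contains $C([0,1]^\Gamma)$ linearly but has no sublattice isomorphic to $C([0,1]^{\omega_1})$. The idea is to observe all Fourier coefficients through an independent Gaussian noise. As in \cite[Lemma 2.3]{AMR}, the obstruction comes from the fact that each element is almost determined by finitely many coordinates.

Let $\Delta=\set{-1,1}^\Gamma$ with its Haar probability measure, let $W$ be the family of finite subsets of $\Gamma$, and let $(\chi_s)_{s\in W}$ be the Walsh functions. For $\mu\in C(\Delta)^*$ put $\hat\mu(s)=\mu(\chi_s)$. For $C\subset\Gamma$, let $\mu_C$ be the product of the marginal of $\mu$ on $\set{-1,1}^C$ with the Haar measure on the other coordinates. Then $\norm{\mu_C}\leq\norm\mu$, and $\hat\mu_C(s)$ equals $\hat\mu(s)$ if $s\subset C$ and $0$ otherwise.

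Denote by $\xi_s$ the coordinate functions of $\Real^W$, and by $\Sigma_C$ the $\sigma$-algebra generated by the $\xi_s$ with $s\subset C$. Let $\gamma_\mu$ be the probability measure on $\Sigma_\Gamma$ for which the $\xi_s$ are independent Gaussian variables with means $\hat\mu(s)$ and variance $1$. Let $V$ be the vector lattice of functions on $\Real^W$ generated by the $\xi_s$. Each $y\in V$ is dominated by a multiple of a finite sum of functions $|\xi_s|$, so there is a constant $c_y$ with
\begin{equation}\label{growth}
\int|y|\,d\gamma_\mu\leq c_y(1+\norm\mu)\quad\text{for every }\mu.
\end{equation}
We define $Y_\Gamma$ as the completion of $V$ under the lattice norm
\begin{equation}\label{noisy}
\norm y=\sup_{\mu\in C(\Delta)^*}\frac1{(1+\norm\mu)^2}\int|y|\,d\gamma_\mu.
\end{equation}
The natural map $V\To L_1(\gamma_\mu)$ extends to a lattice homomorphism on $Y_\Gamma$, of norm at most $(1+\norm\mu)^2$. Through it we can speak of integrals and of $\gamma_\mu$-almost everywhere properties of any $y\in Y_\Gamma$, and \eqref{noisy} remains valid.

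\begin{lem}\label{basic}
The Banach lattice $Y_\Gamma$ satisfies the following:
\begin{enumerate}
\item $C(\Delta)$ embeds linearly into $Y_\Gamma$.
\item For every $y\in Y_\Gamma$, the function $\mu\mapsto\int y\,d\gamma_\mu$ is weak$^*$-continuous on bounded sets.
\item For every $y\in Y_\Gamma$, $(1+\norm\mu)^{-2}\int|y|\,d\gamma_\mu\to0$ as $\norm\mu\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For a finite sum $f=\sum_sc_s\chi_s$ put $Uf=\sum_sc_s\xi_s$. Under $\gamma_\mu$ this is a Gaussian variable with mean $\mu(f)$ and variance $\sum_sc_s^2\leq\norm f_\infty^2$. Therefore
$$|\mu(f)|\leq\int|Uf|\,d\gamma_\mu\leq(1+\norm\mu)\norm f_\infty,$$
so $\frac14\norm f_\infty\leq\norm{Uf}\leq\norm f_\infty$. By density we obtain (1).

For $y\in V$, the integral in (2) is a continuous function of finitely many coefficients $\hat\mu(s)$, and (3) follows from \eqref{growth}. Both statements pass to $Y_\Gamma$ by approximation.
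\end{proof}

\begin{lem}\label{transfer}
Let $y\in Y_\Gamma$, $\mu\in C(\Delta)^*$, $C\subset\Gamma$ and $A\in\Sigma_C$. If $y$ vanishes $\gamma_\mu$-almost everywhere on $A$, then it vanishes $\gamma_{\mu_C}$-almost everywhere on $A$.
\end{lem}

\begin{proof}
Given $\eta>0$, take $y'\in V$ with $\norm{y-y'}<\eta$, and a finite set $B\subset\Gamma$ such that $y'$ is $\Sigma_B$-measurable. Let $\nu=\mu-\mu_B+\mu_{B\cap C}$, so that $\norm\nu\leq3\norm\mu$.

Only finitely many coefficients of $\nu$ differ from those of $\mu$. Hence $\gamma_\nu$ and $\gamma_\mu$ are equivalent, and they have the same convergence in measure. So $y$ is represented by the same function for both measures, and $\int_A|y|\,d\gamma_\nu=0$.

On the other hand, $\hat\nu(s)=\hat\mu_C(s)$ whenever $s\subset B$ or $s\subset C$. Consequently
$$\int_A|y'|\,d\gamma_{\mu_C}=\int_A|y'|\,d\gamma_\nu\leq(1+3\norm\mu)^2\eta.$$
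Thus $\int_A|y|\,d\gamma_{\mu_C}\leq2(1+3\norm\mu)^2\eta$, and $\eta$ was arbitrary.
\end{proof}

\begin{thm}\label{nocube}
There is no lattice embedding of $C([0,1]^{\omega_1})$ into $Y_\Gamma$.
\end{thm}

\begin{proof}
Assume that $J$ is one, normalized so that $\norm{Jf}\geq2\norm f_\infty$. Let $u=J1$, and for $\alpha<\omega_1$ let $y_\alpha$ be the image of the $\alpha$-th coordinate function. By Lemma \ref{basic} there is $R>0$ such that $\int u\,d\gamma_\mu\leq(1+\norm\mu)^2$ whenever $\norm\mu>R$. Put $\eta=1/(7(1+R)^2)$.

For each $\alpha$ choose a finite set $B_\alpha\subset\Gamma$ and $y'_\alpha\in V$ with $\norm{y_\alpha-y_\alpha'}<\eta$, where $y_\alpha'$ is a lattice-linear expression with rational coefficients in the $\xi_s$, $s\subset B_\alpha$. By the $\Delta$-system lemma, there are an uncountable $H\subset\omega_1$ and a finite set $B$ with $B_\alpha\cap B_\beta=B$ for distinct $\alpha,\beta\in H$. Up to relabelling there are only countably many such expressions. So we may also assume that, for $\alpha,\beta\in H$, some bijection $B_\alpha\To B_\beta$ fixing $B$ pointwise transforms $y_\alpha'$ into $y_\beta'$.

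Split $H$ into two uncountable sets $H_0$ and $H_1$, and define
$$v_\alpha=(u-3y_\alpha)^+\ \text{ for }\alpha\in H_0,\qquad v_\alpha=(3y_\alpha-2u)^+\ \text{ for }\alpha\in H_1.$$
Any infimum $v$ of finitely many $v_\alpha$ satisfies $0\leq v\leq u$, and it is the image of a function of norm one. Hence $\int v\,d\gamma_\mu>(1+\norm\mu)^2\geq1$ for some $\mu$, and necessarily $\norm\mu\leq R$. By Lemma \ref{basic} and weak$^*$ compactness, a single $\mu$ with $\norm\mu\leq R$ satisfies $\int v\,d\gamma_\mu\geq1$ for all these infima. So the infimum of the whole family $(v_\alpha)_{\alpha\in H}$ in $L_1(\gamma_\mu)$ has integral at least $1$.

Let $A\in\Sigma_\Gamma$ be the set where a representative of this infimum is positive. Choose a countable set $C\supset B$ such that $A\in\Sigma_C$ and $u$ is a limit of $\Sigma_C$-measurable elements of $V$. Since $\gamma_\mu$ and $\gamma_{\mu_C}$ agree on $\Sigma_C$,
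$$\int_Au\,d\gamma_{\mu_C}=\int_Au\,d\gamma_\mu\geq1.$$

Now pick $\alpha\in H_1$ and $\beta\in H_0$ with $B_\alpha\cap C=B_\beta\cap C=B$. The elements $(2u-3y_\alpha)^+$ and $(3y_\beta-u)^+$ are disjoint from $v_\alpha$ and $v_\beta$ respectively, so they vanish $\gamma_\mu$-almost everywhere on $A$. By Lemma \ref{transfer} the same is true for $\gamma_{\mu_C}$. Therefore
$$\int_A(y_\alpha-y_\beta)\,d\gamma_{\mu_C}\geq\frac13\int_Au\,d\gamma_{\mu_C}\geq\frac13.$$
But under $\gamma_{\mu_C}$ the variables $\xi_s$ with $s\not\subset C$ are independent standard Gaussians, and they are independent of $\Sigma_C$. By the choice of $H$, this gives $\int_Ay_\alpha'\,d\gamma_{\mu_C}=\int_Ay_\beta'\,d\gamma_{\mu_C}$. Hence the integral of $y_\alpha-y_\beta$ above is at most $2\eta(1+R)^2=2/7$, a contradiction.
\end{proof}

The cube $[0,1]^\Gamma$ is a continuous image of $\Delta$, so $C([0,1]^\Gamma)$ embeds linearly into $Y_\Gamma$ by Lemma \ref{basic}. Since it contains $C([0,1]^{\omega_1})$ as a sublattice, Theorem \ref{nocube} yields our last result.

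\begin{thm}\label{cubes}
If $\Gamma$ is uncountable, then $C([0,1]^\Gamma)$ fails the linear-to-lattice property.
\end{thm}

\end{document}
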